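\documentclass[12pt,leqno]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbf{R}}
\numberwithin{equation}{section}

\title{On classical solutions of Hamilton-Jacobi equations with continuous Hamiltonians and developability of $C^1$ functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $C^1$ solutions of $u_t+H(Du)=0$ when the Hamiltonian is merely continuous.
In two space variables we prove that every point lies on a straight segment along which the gradient is constant; this was known in one space variable.
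In any dimension we obtain such a segment, reaching the boundary, through every point of the closed set where the time slices are topologically nondegenerate.
We also show that the contact sets of a $C^1$ function whose gradient range has measure zero have the convex hull property, with no assumption of convexity or of further regularity.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N\times\R$ be open and let $u\in C^1(\Omega)$ satisfy
\begin{equation*}
\tag{HJ}\label{HJ}
u_t(x,t)+H(Du(x,t))=0\quad\text{in $\Omega$}.
\end{equation*}
Here $Du$ is the gradient in $x$, and we write $\nabla u=(Du,u_t)$.
Our only standing assumption is
\begin{itemize}
\item[(H)] $H\colon\R^N\to\R$ is continuous.
\end{itemize}
By a \emph{straight characteristic} we mean an open segment in $\Omega$ on which $\nabla u$ is constant.
We call it \emph{horizontal} if $t$ is constant on it.
The problem is to decide whether every point of $\Omega$ lies on a straight characteristic.

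If $u$ and $H$ are smooth, one differentiates the equation and finds such a segment in the direction $(DH(Du),1)$.
Under (H) neither the differentiation nor the direction makes sense.
What remains of the equation is that $\nabla u(\Omega)$ lies in a continuous graph, and in particular has measure zero.
The question is therefore a case of the developability problem for $C^1$ hypersurfaces with a small Gauss image.

For $C^2$ functions of any number of variables, developability goes back to Chern and Lashof \cite{CL} and to Hartman and Nirenberg \cite{HN}.
The $C^1$ theory began with Pogorelov \cite{P}, who treated functions of two variables whose gradient range has measure zero.
Korobkov and Panov \cite{KP} studied \eqref{HJ} for $N=1$ and characterized the continuous Hamiltonians which admit nontrivial $C^1$ solutions.
Korobkov \cite{K1} proved that a $C^1$ function of two variables is developable as soon as its gradient range has empty interior.
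This answers our question for $N=1$.
The range can nevertheless be an arc without any tangent \cite{K2}.
These planar theorems are the basis of the rigidity results for H\"older classes in \cite{LP,DP}.

With three or more variables, the known results need an additional hypothesis.
The paper \cite{K3} assumes that the gradient range is one-dimensional.
Jerrard and Pakzad \cite{JP} allow any rank but require second derivatives in a suitable $L^p$; see also \cite{Ki} for the planar Sobolev theory.
Fathi \cite{F} treats $C^1$ solutions for smooth, strictly convex Hamiltonians.
To our knowledge, the question for \eqref{HJ} under (H) alone has been open for every $N\ge2$.
Two tools of the planar theory are missing there.
The level sets of the gradient no longer separate the domain, and Sard's theorem fails for the $C^1$ time slices \cite{W}.

We describe our results.
The first one holds for every $N$.
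We introduce a closed set of \emph{nondegenerate points}, which for a $C^2$ solution contains the closure of $\{\det D^2u\ne0\}$.
Through each nondegenerate point there is a straight characteristic which extends up to $\partial\Omega$.
Moreover, $H$ is forced to be Lipschitz continuous on open sets accumulating at the corresponding gradient (Theorem \ref{thm:1}).
The second result settles the problem for $N=2$.
Every point lies on a straight characteristic, and the characteristic can be chosen non-horizontal if $H$ is locally Lipschitz continuous (Theorem \ref{thm:2}).

The third result concerns an arbitrary $C^1$ function $f$ of $n$ variables whose gradient range has measure zero.
The set along which a tangent hyperplane touches the graph has no local extreme point (Theorem \ref{thm:3}).
This is classical for convex $f$ \cite{RT}, where it follows by comparison with a cone.
It implies that $Df$ takes all its values on the boundary, and that a contact set which is an arc must be straight.
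For $N\ge3$ we do not obtain a segment through degenerate points; see Remark \ref{rem:open}.

Our approach replaces critical points by homology classes.
For a nonnegative cut-off function $K$ we consider the pair of sublevel sets $(\{g-K<a\},\{g<a\})$, where $g=u(\cdot,t)-q\cdot x$.
We show that this pair carries a nonzero class for an open set of slopes $q$.
Near a nondegenerate point, the level at which such a class dies is Lipschitz continuous in $q$ and moves in time with speed $-H(q)$.
Hence $H$ is differentiable at some of these slopes.
At such a slope we scale $K$ down and transport the class along the direction $(DH(q),1)$.
Thus Rademacher's theorem for $H$ takes the place of Sard's theorem for $u$.

Several ingredients are borrowed.
Minimax values for Hamilton-Jacobi equations come from \cite{C,V}, and the stability of persistent homology from \cite{CEH}.
Lemma \ref{lem:exist} is an elementary form of the inversion of the Legendre transform in microlocal sheaf theory \cite{KS,T}.
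Guerra and Tione \cite{GT} recently applied the homology of sublevel sets to gradient mappings of low regularity, in a problem with positive Hessian determinant.
The comparison of tangent planes at three points in Section 4 is in the spirit of the planar arguments of \cite{Ki,K1}.

Section 2 collects the homological lemmas.
Nondegenerate points are studied in Section 3, and the case $N=2$ is completed in Section 4.
In Section 5 we apply the same lemmas to gradient ranges of measure zero.
Section 6 treats implicit equations in three variables.

\section{Preliminaries}

Let $U\subset\R^N$ be open and $f\in C^1(U)$.
The \emph{contact set} of $f$ at $x_0\in U$ is
\[
L_f(x_0):=\{x\in U\mid Df(x)=Df(x_0),\ f(x)=f(x_0)+Df(x_0)\cdot(x-x_0)\}.
\]
A bounded open set $V$ with $\overline V\subset U$ is an \emph{isolating set} of $f$ if it contains a point $x_0$, called a base point, such that $L_f(x_0)\cap\partial V=\emptyset$.

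We use singular homology $H_*$ and sheaf cohomology with compact supports $H_c^*$, with coefficients in $\mathbf Z/2\mathbf Z$.
We need two standard facts.
\begin{itemize}
\item[(T1)] If $X\subset\R^n$ is open and $Z$ is relatively closed in $X$, then $H_k(X,X\setminus Z)\cong H_c^{n-k}(Z)$. This is Alexander duality \cite[Chapter 6]{S}.
\item[(T2)] If $\pi\colon Z\to B$ is a continuous map of locally compact metric spaces and $H_c^*(\pi^{-1}(q))=0$ for all $q\in B$, then $H_c^*(Z)=0$. This follows from the Leray spectral sequence \cite[Chapter IV]{B}.
\end{itemize}

Fix a compact set $S\subset U$.
Throughout this section the functions denoted by $K$ are continuous, nonnegative and zero outside $S$.
For $g\in C(U)$ and $a\in\R$ set
\[
M(g,K;a):=H_*(\{g-K<a\},\{g<a\}).
\]
By excision, this group does not change if $U$ is replaced by a smaller open neighborhood of $S$.
Hence inclusion induces a map $M(g,K;a)\to M(g',K;a')$ whenever $g'-a'\le g-a$ near $S$.
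We call an interval $[a,b]$ with $a<b$ a \emph{gap} of $(g,K)$ if the map $M(g,K;a)\to M(g,K;b)$ is not zero.
Gaps have the following properties.
\begin{itemize}
\item[(G1)] A compact subinterval of positive length of a gap is a gap. Every gap is shorter than $\max K$.
\item[(G2)] Suppose that $|g-g'|\le\delta$ and $|(g-K)-(g'-K')|\le\delta$ near $S$. If $[a,b]$ is a gap of $(g,K)$ and $b-a>2\delta$, then $[a+\delta,b-\delta]$ is a gap of $(g',K')$.
\item[(G3)] If $M(g,K;b)\ne0$, then $[a,b]$ is a gap for some $a<b$.
\end{itemize}
Indeed, (G1) and (G2) follow by factoring inclusions; note that $\{g-K<a\}\subset\{g<a+\max K\}$.
Property (G3) holds because singular chains have compact support.

\begin{lemma}[Splitting of a gap]\label{lem:split}
Let $K=K_1+\dots+K_m$ and $\ell_1,\dots,\ell_m>0$.
If $(g,K)$ has a gap $J$ of length at least $\ell_1+\dots+\ell_m$, then for some $j$ the pair $(g-K_1-\dots-K_{j-1},K_j)$ has a gap of length $\ell_j$ contained in $J$.
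\end{lemma}

\begin{proof}
By induction it is enough to treat $m=2$.
Let $J=[a,b]$.
The sequence
\[
M(g,K_1;c)\to M(g,K_1+K_2;c)\to M(g-K_1,K_2;c)
\]
is exact and natural in $c$.
Suppose that $[a,a+\ell_2]$ is not a gap of $(g-K_1,K_2)$.
Then every class of $M(g,K;a)$, moved to the level $a+\ell_2$, comes from $M(g,K_1;a+\ell_2)$.
Hence $[a+\ell_2,b]$ is a gap of $(g,K_1)$, and (G1) applies.
\end{proof}

\begin{lemma}[Existence of gaps]\label{lem:exist}
Let $0\in U$ and $f\in C^1(U)$ with $f(0)=0$ and $Df(0)=0$.
Assume $K(0)>0$.
For any $\rho,\varepsilon>0$ there are a nonempty open set $Q\subset B(0,\rho)$ and an interval $J\subset(-\varepsilon,0)$ which is a gap of $(f-q\cdot x,K)$ for all $q\in Q$.
\end{lemma}

\begin{proof}
Set $h(x):=f(x)-\rho|x|$.
Choose $r>0$ such that $h\le-\rho|x|/2$ and $K>0$ on $\overline{B(0,r)}\subset U$.
Choose $a<0$ with
\[
|a|<\min\Bigl\{\varepsilon,\ \rho r/2,\ \min_{\overline{B(0,r)}}K\Bigr\}.
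\]
The set $Z:=\{h-K<a\le h\}$ meets $\overline{B(0,r)}$ in $\{h\ge a\}\cap\overline{B(0,r)}$.
This intersection is compact, contains $0$ and lies in $B(0,r)$.
It is thus a nonempty compact open subset of $Z$, so that $H_c^0(Z)\ne0$.
By (T1) we get $M(h,K;a)\ne0$.

Consider the open sets
\begin{align*}
E&:=\{(x,q)\in U\times B(0,\rho)\mid f(x)-q\cdot x<a\},\\
E'&:=\{(x,q)\in U\times B(0,\rho)\mid f(x)-K(x)-q\cdot x<a\}.
\end{align*}
The projection to $x$ maps them onto $\{h<a\}$ and $\{h-K<a\}$, with convex fibers.
A partition of unity gives a continuous section in each case, so both projections are homotopy equivalences.
Therefore $H_*(E',E)\cong M(h,K;a)\ne0$, and $H_c^*(E'\setminus E)\ne0$ by (T1).

We now project to $q$.
By (T2), some fiber of $E'\setminus E$ has nonzero $H_c^*$.
By (T1) this means that $M(f-q_0\cdot x,K;a)\ne0$ for some $q_0\in B(0,\rho)$.
The conclusion follows from (G3), (G1) and (G2).
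\end{proof}

We next define a minimax value.
Let $[a,b]$ be a gap of $(g^*,K)$.
Fix a class $\alpha\in M(g^*,K;a)$ whose image in $M(g^*,K;b)$ is not zero, and set $\delta:=(b-a)/5$.
Call $g\in C(U)$ \emph{admissible} if $|g-g^*|<\delta$ on $S$.
For such $g$ and $c\ge a+\delta$, the class $\alpha$ has an image $\alpha(g,c)\in M(g,K;c)$.
We define
\[
d(g):=\inf\{c\ge a+\delta\mid\alpha(g,c)=0\}.
\]
Since $M(g,K;b-\delta)$ maps to $M(g^*,K;b)$, and by (G1), we have
\begin{equation}\label{eq:d1}
a+4\delta\le d(g)\le a+\delta+\max K.
\end{equation}
Let $g,g'$ be admissible, $c>d(g)$ and $\sigma>\max_S(g'-g)$.
Then $c+\sigma>a+\delta$, and inclusion sends $\alpha(g,c)=0$ to $\alpha(g',c+\sigma)$.
Exchanging $g$ and $g'$ as well, we obtain
\begin{equation}\label{eq:d2}
\min_S(g'-g)\le d(g')-d(g)\le\max_S(g'-g).
\end{equation}

The following lemma says that only the velocity of a family at its critical points matters.

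\begin{lemma}[Deformation]\label{lem:def}
Let $g_s(x)$ and $K_s(x)$ be $C^1$ functions of $(x,s)\in U\times[0,T]$, with $K_s\ge0$ and $K_s=0$ outside $S$.
Set $G_s(x,\theta):=g_s(x)-\theta K_s(x)$.
Let $I$ be a compact interval and $\lambda\ge0$.
Assume that $|\partial_sG_s|\le\lambda$ at every point of $S\times[0,1]\times[0,T]$ where $D_xG_s=0$ and $G_s\in I$.
\begin{itemize}
\item[(1)] If $[a,b]\subset I$ is a gap of $(g_0,K_0)$ and $\lambda T<\Lambda<(b-a)/2$, then $[a+\Lambda,b-\Lambda]$ is a gap of $(g_T,K_T)$.
\item[(2)] Suppose that $\lambda=0$ and $K_s=K$, and that all $g_s$ are admissible with $d(g_s)$ in the interior of $I$. Then $d(g_0)=d(g_T)$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\lambda'>\lambda$.
At each point of the compact set $\{(x,\theta,s)\mid x\in S,\ G_s\in I\}$ there is $X\in\R^N$ with
\begin{equation}\label{eq:X}
|\partial_sG_s+X\cdot D_xG_s|<\lambda'.
\end{equation}
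Indeed, we may take $X=0$ where $D_xG_s=0$.
The condition is open, and convex in $X$.
A partition of unity therefore gives a smooth, compactly supported field $X(x,\theta,s)$ satisfying \eqref{eq:X} on this set.
By compactness, \eqref{eq:X} remains true wherever $x\in U_2$ and $G_s\in I$, for some open $U_2$ with $S\subset U_2\Subset U$.

Choose open sets $S\subset U_0\Subset U_1\Subset U_2$.
Take $h=T/m$ so small that, during a time $h$ forward or backward, a solution of $\dot x=X(x,\theta,s)$ starting in $U_i$ stays in $U_{i+1}$ for $i=0,1$.
The parameter $\theta$ is kept fixed along solutions.
If $[c,c+\lambda'h]\subset I$ and $G_s<c$ at the starting point, then \eqref{eq:X} shows that $G_s<c+\lambda'h$ during this time.

Define pairs of spaces
\[
P_s(c;U_i):=\bigl(\{(x,\theta)\in U_i\times[0,1]\mid G_s<c\},\ \{(x,0)\mid x\in U_i,\ g_s<c\}\bigr).
\]
Since $G_s$ is nonincreasing in $\theta$, the projection to $x$ identifies $H_*(P_s(c;U_i))$ with $M(g_s,K_s;c)$, naturally in $c$ and $i$.

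(1) Take $\lambda'=\Lambda/T$.
Let $[c,c']\subset I$ be a gap of $(g_s,K_s)$ with $c'-c>2\lambda'h$.
The forward flow, an inclusion and the backward flow give maps
\[
P_s(c;U_0)\to P_{s+h}(c+\lambda'h;U_1)\to P_{s+h}(c'-\lambda'h;U_1)\to P_s(c';U_2).
\]
Their composition is the inclusion, which is nonzero in homology.
Hence $[c+\lambda'h,c'-\lambda'h]$ is a gap of $(g_{s+h},K_{s+h})$.
We repeat this $m$ times.

(2) Let $g^*,\alpha,a,\delta$ be as in the definition of $d$.
We may assume that $|g_s-g^*|<\delta$ on $U_2$.
We also take $h$ so small that $g^*-\theta K$ varies by less than $\delta$ along the above pieces of solutions.
By \eqref{eq:d2}, $d(g_s)$ is continuous in $s$, so it stays in a compact subset of the interior of $I$.
Thus, for small $h$, we have $[c,c+\lambda'h]\subset I$ whenever $c$ is slightly larger than $d(g_s)$.

Represent $\alpha$ by a relative cycle $z$ in $U_0\times[0,1]$ on which $g^*-\theta K<a$.
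While $z$ moves with the flow from time $s$ to time $s+h$, it stays in $\{G_{s+h}<a+2\delta\}$, and $a+2\delta<c$ by \eqref{eq:d1}.
Hence the flow map $P_s(c;U_0)\to P_{s+h}(c+\lambda'h;U_1)$ sends $\alpha(g_s,c)=0$ to $\alpha(g_{s+h},c+\lambda'h)$.
It follows that $d(g_{s+h})\le d(g_s)+\lambda'h$.
The backward flow gives the same inequality with $s$ and $s+h$ exchanged.
Thus $|d(g_T)-d(g_0)|\le\lambda'T$ for every $\lambda'>0$.
\end{proof}

\begin{lemma}[Gaps and critical points]\label{lem:crit}
Let $g,K\in C^1(U)$, let $I$ be a compact interval and let $\lambda\ge0$.
Assume that $K(x)\le\lambda$ whenever $x\in S$ and, for some $\theta\in[0,1]$,
\[
Dg(x)=\theta DK(x),\qquad g(x)-\theta K(x)\in I.
\]
Then every gap of $(g,K)$ contained in $I$ has length at most $2\lambda$.
In particular, if $(g,K)$ has a gap, then $Dg(x)=\theta DK(x)$ for some $(x,\theta)\in S\times[0,1]$.
\end{lemma}

\begin{proof}
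Apply Lemma \ref{lem:def} (1) with $g_s=g$, $K_s=(1-s)K$ and $T=1$.
The pair $(g,0)$ has no gap.
\end{proof}

\section{Straight characteristics}

In this section $N\ge1$ is arbitrary, $H$ satisfies (H), and $u\in C^1(\Omega)$ solves \eqref{HJ}.

\subsection{Main results}

A point $z_0\in\Omega$ is called \emph{nondegenerate} if every neighborhood of $z_0$ in $\Omega$ contains a set $\overline V\times\{t\}$, where $V$ is an isolating set of $u(\cdot,t)$.
The nondegenerate points form a relatively closed subset of $\Omega$.
For example, $(x_0,t_0)$ is nondegenerate if $Du(\cdot,t_0)$ is injective near $x_0$.

\begin{theorem}[Characteristics through nondegenerate points]\label{thm:1}
Let $z_0\in\Omega$ be nondegenerate.
\begin{itemize}
\item[(1)] There is a line $\Gamma\ni z_0$ such that $\nabla u$ is constant on the component of $\Gamma\cap\Omega$ containing $z_0$. If $H$ is Lipschitz continuous with constant $\Lambda$, then $\Gamma$ can be chosen with a direction $(v,1)$, $|v|\le\Lambda$.
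\item[(2)] Every neighborhood of $Du(z_0)$ contains an open ball on which $H$ is Lipschitz continuous.
\end{itemize}
\end{theorem}

The theorem is a limiting form of the next statement.

\begin{proposition}[Transport of an isolating set]\label{prop:main}
Let $V$ be an isolating set of $u(\cdot,t_1)$ with base point $x_1$.
Every neighborhood of $Du(x_1,t_1)$ contains an open ball $Q'$ with the following properties.
\begin{itemize}
\item[(1)] $H$ is Lipschitz continuous on $Q'$.
\item[(2)] Let $H$ be differentiable at $q\in Q'$, and set $w:=(DH(q),1)$. Let $s\in\R$, and assume that $\overline V\times\{t_1\}+rw\subset\Omega$ for all $r$ between $0$ and $s$. Then $Du=q$ at some point of $\overline V\times\{t_1\}+sw$.
\end{itemize}
\end{proposition}

\subsection{The proof of Proposition \ref{prop:main}}

We divide the argument into four steps.
Step 1 produces a gap, and Step 2 deduces the regularity of $H$.
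In Step 3 the gap is scaled down, and in Step 4 it is transported.

Step 1.
We translate $(x_1,t_1)$ to the origin and subtract an affine function from $u$, changing $H$ accordingly.
We may then assume that $u(0,0)=0$, $\nabla u(0,0)=0$ and $H(0)=0$.
Let $f:=u(\cdot,0)$.
The set $L_f(0)\cap\overline V$ is a compact subset of $V$.
Choose $\chi\in C_c^\infty(V)$ with $0\le\chi\le1$ and $\chi=1$ on an open neighborhood $W$ of this set.
Put $S:=\supp\chi$, $C:=\max|D\chi|$ and
\[
g_{s,q}(x):=u(x,s)-q\cdot x+sH(q).
\]
The function $|f|+|Df|$ is bounded away from zero on $S\setminus W$.
Hence there are $0<\eta<\varepsilon$ and $\rho,T>0$ such that $S\times[0,T]\subset\Omega$ and, for $x\in S$, $s\in[0,T]$ and $|q|<\rho$,
\begin{equation}\label{eq:iso}
|Dg_{s,q}(x)|\le C\eta\ \text{ and }\ |g_{s,q}(x)|\le2\varepsilon\quad\Longrightarrow\quad x\in W.
\end{equation}
We may take $\rho$ as small as we wish.
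By Lemma \ref{lem:exist}, there are a nonempty open set $Q\subset B(0,\rho)$ and an interval $J\subset(-\varepsilon,0)$ which is a gap of $(g_{0,q},\eta\chi)$ for all $q\in Q$.

Step 2.
Fix $q^*\in Q$, and define $d$ from the gap $J$ of $(g_{0,q^*},\eta\chi)$.
Reduce $T$ and choose a ball $Q'\subset Q$ centered at $q^*$ so that $g_{s,q}$ is admissible for all $s\in[0,T]$ and $q\in Q'$.
By \eqref{eq:d1} we have $d(g_{s,q})\in(-\varepsilon,\varepsilon)$.

Let $x\in S$ be a critical point of $g_{s,q}-\theta\eta\chi$, where $\theta\in[0,1]$, with value in $[-\varepsilon,\varepsilon]$.
By \eqref{eq:iso} it lies in $W$, where $D\chi=0$.
Thus $Du(x,s)=q$, and the equation gives
\[
\partial_sg_{s,q}(x)=u_t(x,s)+H(q)=0.
\]
Lemma \ref{lem:def} (2) now yields $d(g_{T,q})=d(g_{0,q})$ for $q\in Q'$.

Let $R:=\max_{x\in S}|x|$.
For $q,q'\in Q'$, \eqref{eq:d2} gives
\begin{gather*}
|d(g_{0,q})-d(g_{0,q'})|\le R|q-q'|,\\
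|d(g_{T,q})-d(g_{T,q'})-T(H(q)-H(q'))|\le R|q-q'|.
\end{gather*}
Therefore $|H(q)-H(q')|\le(2R/T)|q-q'|$, which proves (1).

Step 3.
Fix $q\in Q'$.
Write $g:=g_{0,q}$ and $\eta_m:=\eta/m$ for $m\in\mathbf N$.
We claim that
\begin{equation}\label{eq:small}
(g,\eta_m\chi)\ \text{ has a gap of length }\ \frac{|J|}{2m}.
\end{equation}
By Lemma \ref{lem:split}, there is $j\in\{0,\dots,m-1\}$ such that $(g-j\eta_m\chi,\eta_m\chi)$ has a gap of length $|J|/m$ contained in $J$.
Consider the family
\[
G_r(x,\theta):=g(x)-(1-r)j\eta_m\chi(x)-rj\eta_m-\theta\eta_m\chi(x),\qquad r,\theta\in[0,1].
\]
We have $0\le g-G_r\le\eta$ and $|Dg-D_xG_r|\le C\eta$.
By \eqref{eq:iso}, every critical point in $S$ with value in $J$ lies in $W$.
There $\partial_rG_r=j\eta_m(\chi-1)=0$.
Lemma \ref{lem:def} (1) with $\lambda=0$ shows that $(g-j\eta_m,\eta_m\chi)$ has a gap of length $|J|/(2m)$.
Adding a constant to the first function only translates the gaps, so \eqref{eq:small} follows.

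Step 4.
Let $q$ and $s$ be as in (2), and set $v:=DH(q)$.
For $r\in[0,1]$ and $x$ near $S$, define
\[
h_r(x):=u(x+rsv,rs)-q\cdot(x+rsv)+rsH(q).
\]
Then $h_0=g$.
Writing $p:=Du(x+rsv,rs)$, we compute from the equation that
\[
Dh_r(x)=p-q,\qquad \partial_rh_r(x)=-s\bigl(H(p)-H(q)-v\cdot(p-q)\bigr).
\]
At a critical point of $h_r-\theta\eta_m\chi$ we have $|p-q|\le C\eta_m$.
Since $H$ is differentiable at $q$, it follows that $|\partial_rh_r|\le\lambda_m$ at all such points, where $m\lambda_m\to0$ as $m\to\infty$.

By \eqref{eq:small} and Lemma \ref{lem:def} (1), the pair $(h_1,\eta_m\chi)$ has a gap for all large $m$.
Lemma \ref{lem:crit} then gives $x_m\in S$ with
\[
|Du(x_m+sv,s)-q|\le C\eta_m.
\]
A limit point $x\in S$ of $\{x_m\}$ satisfies $Du(x+sv,s)=q$.
This proves (2). \qed

\subsection{The proof of Theorem \ref{thm:1}}

Choose isolating sets $V_k$ of $u(\cdot,t_k)$ such that $\overline{V_k}\times\{t_k\}$ shrinks to $z_0$.
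Proposition \ref{prop:main} gives balls $Q'_k$ shrinking to $Du(z_0)$ on which $H$ is Lipschitz continuous.
This is (2).

By Rademacher's theorem, $H$ is differentiable at some $q_k\in Q'_k$.
Let $e_k$ be the unit vector in the direction $(DH(q_k),1)$.
Passing to a subsequence, we may assume that $e_k\to e$.
Set $\Gamma:=z_0+\R e$.

Suppose that the closed segment from $z_0$ to $z_0+\tau e$ lies in $\Omega$.
For large $k$, the set $\overline{V_k}\times\{t_k\}+re_k$ lies in $\Omega$ for all $r$ between $0$ and $\tau$.
Proposition \ref{prop:main} (2) gives points $z_k\to z_0+\tau e$ with $Du(z_k)=q_k$.
Hence $Du(z_0+\tau e)=Du(z_0)$.
The same holds for $u_t$ by \eqref{HJ}.
Finally, if $H$ has Lipschitz constant $\Lambda$, then $|DH(q_k)|\le\Lambda$, and $e$ has the stated form. \qed

\section{Two-dimensional problem}

We now remove the nondegeneracy assumption when $N=2$.

\begin{theorem}[Characteristics in two space variables]\label{thm:2}
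Let $N=2$, assume (H), and let $u\in C^1(\Omega)$ solve \eqref{HJ}.
\begin{itemize}
\item[(1)] Every point of $\Omega$ lies on a straight characteristic.
\item[(2)] If $H$ is locally Lipschitz continuous, then every point of $\Omega$ lies on a straight characteristic which is not horizontal.
\end{itemize}
\end{theorem}

Degenerate points are handled by a planar statement which does not involve the equation.

\begin{proposition}[Planar functions without isolating sets]\label{prop:plane}
Let $D\subset\R^2$ be an open disk and let $f$ be $C^1$ near $\overline D$.
Assume that $f$ has no isolating set $V$ with $\overline V\subset D$.
Then, for each $x_0\in D$, either $Df$ is constant near $x_0$, or $Df$ is constant on a chord of $D$ through $x_0$.
\end{proposition}

\begin{proof}
The fibers of the map $x\mapsto(Df(x),f(x)-x\cdot Df(x))$ on $\overline D$ are the contact sets intersected with $\overline D$.
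Call their connected components \emph{leaves}.
Every leaf meets $\partial D$.
Otherwise it would lie in a compact, relatively open subset of its fiber which misses $\partial D$, and a small neighborhood of this subset would be an isolating set.

Let $\pi\colon\overline D\to Y$ be the quotient map which collapses each leaf.
By the monotone-light factorization theorem \cite[Chapter XIII]{N}, $Y$ is a compact metric space and preimages of continua are continua.
Being an image of $\overline D$, the space $Y$ is connected and locally connected.

Step 1.
We show that $Y$ contains no simple closed curve.
Such a curve would be the union of two arcs meeting only at their endpoints.
Their preimages $C_1,C_2$ would be continua with disconnected intersection.
By Janiszewski's theorem \cite[\S61]{Ku}, the union of two such continua separates the plane.
Thus $\R^2\setminus(C_1\cup C_2)$ would have a bounded component $O$, necessarily contained in $D$.
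A leaf through a point of $O$ misses $C_1\cup C_2$, so it lies in $O$.
It cannot meet $\partial D$, which is a contradiction.

Hence $Y$ is a dendrite.
Any two of its points are joined by a unique arc, and $Y$ retracts onto each arc by a continuous map which is locally constant off that arc \cite[Chapter X]{N}.

Step 2.
Let $x',x''\in D$ with $Df(x')\ne Df(x'')$.
We construct a subset of a leaf which separates them.
Let $\gamma\colon[0,1]\to Y$ parametrize the arc from $\pi(x')$ to $\pi(x'')$.
Composing $\pi$, the retraction and $\gamma^{-1}$, we get a continuous function $w\colon\overline D\to[0,1]$.
It satisfies $w(x')=0$, $w(x'')=1$ and
\begin{equation}\label{eq:w}
\text{$\pi(x)=\gamma(w(x))$ whenever $w$ is not constant near $x$.}
\end{equation}
Let $\ell_\sigma$ be the affine function tangent to $f$ along the leaf $\gamma(\sigma)$, and let $p(\sigma):=D\ell_\sigma$.
The function $p$ is continuous and not constant.
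The set of $\sigma\in(0,1)$ near which $p$ is not constant is therefore nonempty, closed in $(0,1)$ and without isolated points.
Hence it is uncountable, and it contains some $\sigma_0$ for which $\{w=\sigma_0\}$ has empty interior.
Define
\[
F:=D\cap\overline{\{w<\sigma_0\}}\cap\overline{\{w>\sigma_0\}}.
\]
The two closures cover $D$, so $F$ separates $x'$ from $x''$ in $D$.
By \eqref{eq:w}, $F$ lies in the leaf $\gamma(\sigma_0)$.

Step 3.
We prove that $F$ lies on a line.
Suppose that it contains three points which are not collinear.
Choose small disks $D_1,D_2,D_3\subset D$ around them and $C>0$ such that
\[
|D\ell|\le C\sum_{i=1}^3|\ell(y_i)|
\]
for all affine functions $\ell$ and all $y_i\in D_i$.
Each $D_i$ contains a segment $I_i$ going from a point where $w<\sigma_0$ to a point where $w>\sigma_0$.
Choose $\sigma_-<\sigma_0<\sigma_+$ such that all three segments start in $\{w<\sigma_-\}$ and end in $\{w>\sigma_+\}$.

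For $\sigma\in[\sigma_-,\sigma_+]$ let $y_i(\sigma)$ be the first point of $I_i$ where $w=\sigma$.
This point moves monotonically along $I_i$, and it lies in the leaf $\gamma(\sigma)$ by \eqref{eq:w}.
Let $\omega$ be a nondecreasing modulus of continuity of $Df$ on $\overline D$.
For $\sigma<\sigma'$ put $d_i:=|y_i(\sigma')-y_i(\sigma)|$.
Taylor's formula at $y_i(\sigma)$ gives
\[
|(\ell_{\sigma'}-\ell_\sigma)(y_i(\sigma'))|=|f(y_i(\sigma'))-\ell_\sigma(y_i(\sigma'))|\le\omega(d_i)d_i.
\]
Consequently,
\begin{equation}\label{eq:three}
|p(\sigma')-p(\sigma)|\le C\sum_{i=1}^3\omega(d_i)d_i.
\end{equation}

Fix $\sigma\in(\sigma_-,\sigma_+]$ and $\delta>0$.
Divide $[\sigma_-,\sigma]$ into $m$ equal intervals.
Summed over these intervals and over $i$, the numbers $d_i$ total at most $A:=|I_1|+|I_2|+|I_3|$.
Thus at most $A/\delta$ intervals have some $d_i>\delta$.
Their contribution to $p(\sigma)-p(\sigma_-)$ tends to zero as $m\to\infty$, by the uniform continuity of $p$.
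The other intervals contribute at most $CA\omega(\delta)$, by \eqref{eq:three}.
Letting $m\to\infty$ and then $\delta\to0$, we find that $p$ is constant on $[\sigma_-,\sigma_+]$.
This contradicts the choice of $\sigma_0$.

Step 4.
A subset of a line which separates $D$ is a whole chord.
Hence any two points with different gradients are separated by a chord on which $Df$ is constant.
If $Df$ is not constant near $x_0$, take $x_k\to x_0$ with $Df(x_k)\ne Df(x_0)$.
The corresponding chords meet the segments $[x_0,x_k]$.
A subsequence converges to a chord through $x_0$, and $Df$ is constant on it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $z_0=(x_0,t_0)\in\Omega$.

(1) If $z_0$ is nondegenerate, we use Theorem \ref{thm:1}.
Otherwise Proposition \ref{prop:plane} applies to $u(\cdot,t_0)$ on a small disk $D$ centered at $x_0$.
It gives a horizontal open segment through $z_0$ on which $Du$ is constant.
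By \eqref{HJ}, $u_t$ is constant there as well.

(2) The assertion is local, so we may assume that $H$ has a global Lipschitz constant $\Lambda>0$.
By Theorem \ref{thm:1} we may assume that $z_0$ is degenerate.
We distinguish two cases.

Suppose first that $z_0$ lies on horizontal straight characteristics in two different directions.
Every chord of $D$ passing close enough to $x_0$ meets one of them.
By Proposition \ref{prop:plane}, near $x_0$ the map $Du(\cdot,t_0)$ is locally constant wherever it differs from $Du(z_0)$.
By continuity, it is then constant near $x_0$.
Haar's theorem states that, for Lipschitz continuous $H$, a $C^1$ solution is determined near $z_0$ by its values on $\{t=t_0\}$ near $z_0$ \cite[Chapter VI]{H}.
Thus $u$ is affine near $z_0$, and any short segment will do.

In the remaining case there is a unit vector $e\in\R^2$ such that no straight characteristic through $z_0$ has the direction $(e,0)$.
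Let $\nu\perp e$ be a unit vector and let $\mu:=1/(4\Lambda)$.
Define
\[
\tilde u(x,\tau):=u(x,\tau+\mu\nu\cdot x).
\]
The map $\Psi(p):=p-\mu H(p)\nu$ is a bijection of $\R^2$ whose inverse has Lipschitz constant at most $2$.
We have $D\tilde u=\Psi(Du)$ and $\tilde u_\tau=-H(Du)$.
Hence $\tilde u$ solves \eqref{HJ} with the Hamiltonian $H\circ\Psi^{-1}$, whose Lipschitz constant is at most $2\Lambda$.

Apply the proof of (1) to $\tilde u$ at the point corresponding to $z_0$.
It yields a straight characteristic whose direction is either $(v,1)$ with $|v|\le2\Lambda$, or $(\xi,0)$.
In the original variables these directions are $(v,1+\mu\nu\cdot v)$ and $(\xi,\mu\nu\cdot\xi)$.
The first is not horizontal since $\mu|v|\le1/2$.
The second is not horizontal since $\xi$ cannot be parallel to $e$.
\end{proof}

\begin{example}
Horizontal characteristics cannot be avoided in (1).
On $\{x_1>0\}$, the $C^1$ function
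\[
u(x,t)=\frac{\max\{t,0\}^2}{x_1}
\]
solves \eqref{HJ} with $H(p)=-2\sqrt{|p_1|}$.
Its gradient vanishes exactly on $\{t\le0\}$.
Hence every straight characteristic through a point $(x,0)$ is horizontal.
\end{example}

\section{Application to gradient ranges of measure zero}

We turn to functions which need not solve an equation.
The next theorem applies in particular to every $C^1$ solution of \eqref{HJ}, regarded as a function of $n=N+1$ variables.

\begin{theorem}[Convex hull property]\label{thm:3}
Let $U\subset\R^n$ be open and let $f\in C^1(U)$.
Assume that $Df(U)$ has Lebesgue measure zero.
Then, for every bounded open set $V$ with $\overline V\subset U$ and every $x_0\in V$,
\[
x_0\in\conv\bigl(L_f(x_0)\cap\partial V\bigr).
\]
\end{theorem}

\begin{proof}
We may assume that $x_0=0$, $f(0)=0$ and $Df(0)=0$.
Write $L:=L_f(0)$, and suppose that the conclusion fails.
Since $L\cap\partial V$ is compact, there is an affine function $\ell(x)=e\cdot x+\beta$ with $|e|=1$, $\beta>0$ and $\ell<0$ on $L\cap\partial V$.
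Thus $L\cap\overline V\cap\{\ell\ge0\}$ is a compact subset of $V$.
Choose $\chi\in C_c^\infty(V)$ with $0\le\chi\le1$ and $\chi=1$ on an open neighborhood $W$ of this set.
Put
\[
K:=\chi\max\{\ell,0\},\qquad S:=\supp\chi\cap\{\ell\ge0\}.
\]
Note that $K(0)=\beta>0$.

For $\delta\in(0,1)$ take a smooth function $\kappa_\delta$ with $\kappa_\delta=0$ on $(-\infty,0]$, $0\le\kappa_\delta'\le1$, and $\kappa_\delta'=1$ on $[\delta,\infty)$.
Let $K_\delta:=\chi\kappa_\delta(\ell)$.
Then $0\le K-K_\delta\le\delta$, and the $C^1$ norms of $K_\delta$ are bounded independently of $\delta$.
The function $|f|+|Df|$ is bounded away from zero on $S\setminus W$.
Hence there are $\varepsilon,\rho,\tau>0$, independent of $\delta$, with the following property.
For $|q|<\rho$ and $t\in[0,\tau]$, every critical point in $S$ of $f-q\cdot x-tK_\delta$ with value in $[-\varepsilon,\varepsilon]$ lies in $W$.

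By Lemma \ref{lem:exist}, there are a nonempty open set $Q\subset B(0,\rho)$ and an interval $J\subset(-\varepsilon,0)$ which is a gap of $(f-q\cdot x,\tau K)$ for all $q\in Q$.
By Fubini's theorem, we can fix $q\in Q$ for which the compact set
\[
E:=\{t\in[0,\tau]\mid q+te\in Df(S)\}
\]
has measure zero.
Let $g:=f-q\cdot x$.
By (G2), for small $\delta$ the pair $(g,\tau K_\delta)$ has a gap of length $|J|-2\tau\delta$ contained in $J$.

Let $\eta:=\tau/m$, and for $j=1,\dots,m$ consider the pair
\[
\Pi_j:=(g-(j-1)\eta K_\delta,\ \eta K_\delta).
\]
Call $j$ \emph{bad} if $[(j-1)\eta,j\eta]$ meets $E$, and let $b_m$ be the number of bad indices.
Since $E$ is compact and has measure zero, $\eta b_m\to0$ as $m\to\infty$.
For a bad index we only use (G1): every gap of $\Pi_j$ is shorter than $\eta\max K$.

Suppose that $j$ is not bad.
Let $x\in S$ be a critical point of $g-tK_\delta$ with value in $J$, where $t\in[(j-1)\eta,j\eta]$.
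Then $x\in W$, and so $Df(x)=q+t\kappa_\delta'(\ell(x))e$.
Since $t\notin E$, we must have $\ell(x)<\delta$, and hence $K_\delta(x)\le\delta$.
By Lemma \ref{lem:crit}, every gap of $\Pi_j$ contained in $J$ has length at most $2\eta\delta$.

We apply Lemma \ref{lem:split} with $\ell_j=\eta\max K$ for bad indices and $\ell_j=3\eta\delta$ for the others.
No $\Pi_j$ has a gap of length $\ell_j$ in $J$, so
\[
|J|-2\tau\delta<3\tau\delta+\eta b_m\max K.
\]
Letting $m\to\infty$ and then $\delta\to0$ gives $|J|=0$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:hull}
Let $f$ be as in Theorem \ref{thm:3}.
\begin{itemize}
\item[(1)] $Df(\overline V)=Df(\partial V)$ for every bounded open set $V$ with $\overline V\subset U$.
\item[(2)] If, near $x_0$, the set $L_f(x_0)$ is contained in a simple arc, then near $x_0$ it is an open straight segment through $x_0$.
\end{itemize}
\end{corollary}

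\begin{proof}
(1) By Theorem \ref{thm:3}, the set $L_f(x_0)\cap\partial V$ is nonempty for each $x_0\in V$.

(2) Write $L:=L_f(x_0)$, and let $A$ be the arc.
Let $A'$ be a short, relatively open subarc containing $x_0$.
Its relative boundary $\partial_AA'$ has at most two points.
Take for $V$ a union of small balls centered on $A'$, with $V\cap A=A'$ and $\partial V\cap A\subset\partial_AA'$.
Theorem \ref{thm:3} shows that
\[
L\cap A'\subset\conv(L\cap\partial_AA').
\]
Since $x_0\in L\cap A'$, the set $\partial_AA'$ consists of two points, both in $L$.
These two points can be chosen freely on the two sides of $x_0$.
Hence $A'\subset L$, and $A'$ is the open segment joining them.
\end{proof}

\section{Generalization}

Theorem \ref{thm:2} is local and does not depend on the choice of coordinates.
It therefore covers implicit equations in three variables.

\begin{corollary}
Let $U\subset\R^3$ be open and let $f\in C^1(U)$.
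Assume that each $p\in Df(U)$ has a neighborhood $B$ and a direction $\nu$ such that no line parallel to $\nu$ meets $Df(U)\cap B$ twice.
Then every point of $U$ lies on an open segment along which $Df$ is constant.
\end{corollary}

\begin{proof}
Fix $z_0\in U$, and let $B$ and $\nu$ correspond to $Df(z_0)$.
Rotate the coordinates so that $\nu$ is the direction of the last axis.
Choose a closed ball $A\subset U$ centered at $z_0$ with $Df(A)\subset B$.
The compact set $Df(A)$ projects injectively to the first two coordinates.
It is thus the graph of a continuous function, which extends to $\R^2$ by Tietze's theorem.
Hence $f$ solves an equation of the form \eqref{HJ} near $z_0$, and Theorem \ref{thm:2} applies.
\end{proof}

The hypothesis holds for every $C^1$ solution of $F(Df)=0$, provided that, near each of its zeros, $F$ is strictly monotone in some direction.

\begin{remark}\label{rem:open}
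Two questions are not settled here.
For $N\ge3$ we do not know whether a degenerate point of a solution of \eqref{HJ} lies on a straight characteristic, because Proposition \ref{prop:plane} uses the topology of the plane.
Likewise, for $n\ge3$ we do not know whether a gradient range of measure zero always forces a segment of constant gradient through each point.
In both situations we have proved the convex hull property of Theorem \ref{thm:3}, and we obtain a segment in the case of Corollary \ref{cor:hull} (2).
\end{remark}

\end{document}
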